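\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ADer}{\operatorname{ADer}}
\newcommand{\cyc}{\sum_{\rm cyc}}

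\begin{document}

\title[Simple anti-pre-Lie algebras]{Simple anti-pre-Lie algebras and nondegenerate commutative 2-cocycles on Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple anti-pre-Lie algebras of arbitrary dimension over an arbitrary field of characteristic different from 2 and 3. They form three disjoint families, built respectively from first-order differential operators on invertible modules, from traceless symmetric operators on forms of $\sltwo$, and from spaces of commuting operators with a symmetric pairing. In characteristic zero, we show that a finite-dimensional anti-pre-Lie algebra is uniquely the direct sum of an ideal with solvable sub-adjacent Lie algebra and of explicit ideals of rank three over local algebras. Consequently, all nondegenerate commutative 2-cocycles on finite-dimensional Lie algebras are determined up to a solvable orthogonal summand.
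\end{abstract}

\subjclass[2020]{17A30, 17A60, 17B40, 17D25}
\keywords{anti-pre-Lie algebra; simple algebra; commutative 2-cocycle; Novikov algebra}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

The purpose of this paper is to find all simple anti-pre-Lie algebras, and to describe the Lie algebras and the products that arise from nondegenerate commutative 2-cocycles. We begin with the definition, which is due to Liu and Bai.

\begin{defi}(\cite{LB})
An \textbf{anti-pre-Lie algebra} is a vector space $A$ with a bilinear product $\circ$ such that, writing $[x,y]=x\circ y-y\circ x$, we have
\begin{gather}
x\circ(y\circ z)-y\circ(x\circ z)=[y,x]\circ z,\label{eq:A1}\\
[x,y]\circ z+[y,z]\circ x+[z,x]\circ y=0,\qquad\forall x,y,z\in A.\label{eq:A2}
\end{gather}
It is an \textbf{admissible Novikov algebra} if in addition
\begin{equation}\label{eq:AN}
2x\circ[y,z]=(x\circ y)\circ z-(x\circ z)\circ y,\qquad\forall x,y,z\in A.
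\end{equation}
\end{defi}

Put $\cL_xy=\cR_yx=x\circ y$. By \cite[Proposition 2.2]{LB}, Eqs.~\eqref{eq:A1} and \eqref{eq:A2} hold if and only if the commutator defines a Lie algebra $\g(A)$, called the sub-adjacent Lie algebra, and $-\cL$ is a representation of $\g(A)$. The product is then said to be compatible with $\g(A)$.

A \textbf{commutative 2-cocycle} on a Lie algebra $\g$ is a symmetric bilinear form $\cB$ with $\cB([x,y],z)+\cB([y,z],x)+\cB([z,x],y)=0$ (\cite{DZ}). The main theorem of Liu and Bai \cite[Theorem 2.19]{LB} says that if $\g$ is finite-dimensional and $\cB$ is nondegenerate, then
\begin{equation}\label{eq:inv}
\cB(x\circ y,z)=\cB(y,[x,z]),\qquad\forall x,y,z\in\g,
\end{equation}
defines a compatible anti-pre-Lie product, which we call the product induced by $\cB$. They obtain in this way a simple anti-pre-Lie algebra on $\sltwo$. It is natural to ask which algebras the theorem produces, when it has a converse, and what the simple anti-pre-Lie algebras are.

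The case of a simple Lie algebra is understood. Its commutative 2-cocycles were found in \cite{DZ}, and its anti-derivations with values in finite-dimensional modules in \cite{ZZ}. After the root graded case was settled in \cite{BG}, Lu and Hong \cite{LH} proved that $\sltwo$ is the only finite-dimensional complex simple Lie algebra with a compatible anti-pre-Lie product, and they classified these products. Beyond that case, An, Tan and Yan \cite{ATY} described the real and complex non-solvable Lie algebras with a nondegenerate commutative 2-cocycle by means of double extensions. Bai, Dotsenko, Liu and Wang \cite{BDLW} proved in characteristic zero that $\g(A)$ always satisfies the standard identity of degree five. By a theorem of Zubrilin and Stepanov \cite{ZS}, a finite-dimensional Lie algebra with this identity over an algebraically closed field of characteristic zero is the direct sum of a solvable algebra and a current algebra $\sltwo\otimes R$.

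However, the sub-adjacent Lie algebra of a simple anti-pre-Lie algebra need not be simple, and it is often solvable. To our knowledge, the simple anti-pre-Lie algebras had not been classified even in finite dimension over $\mathbb C$. Our main result, Theorem~\ref{thm:simple}, classifies them with no assumption on the dimension, over any field of characteristic different from 2 and 3. Each of them belongs to exactly one of the following families.
\begin{enumerate}
\item[(I)] $x\circ y=Q(y)x+2Q(x)y$ on an invertible module $E$ over a differentially simple algebra $R$, where $Q:E\to R$ is a nonzero differential operator of order at most one.
\item[(II)] $x\circ y=-M^{-1}[x,My]$ on a three-dimensional simple Lie algebra over an extension field, where $M$ is invertible, symmetric and traceless.
\item[(III)] $(h+u)\circ(k+v)=\beta(u,v)+hv$ on $H\oplus U$, where $H$ is a space of commuting operators on $U$ and $\beta:U\times U\to H$ is a symmetric pairing satisfying a compatibility condition and an irreducibility condition.
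\end{enumerate}
We also solve the isomorphism problem in terms of these data.

In finite dimension and characteristic zero we treat non-simple algebras as well. Theorem~\ref{thm:split} splits every anti-pre-Lie algebra into an ideal with solvable Lie algebra and ideals of the shape (II) over local algebras. Over an algebraically closed field, the splitting of the Lie bracket alone already follows from \cite{BDLW} and \cite{ZS}. What is new is the splitting and the determination of the product, over any field of characteristic zero. Theorem~\ref{thm:cocycle} then sharpens the theorem of Liu and Bai to an explicit description of $\g$, $\cB$ and $\circ$ up to a solvable summand, with a closed formula in place of the double extensions of \cite{ATY}. It also shows exactly when the converse of their theorem holds for a perfect Lie algebra. The solvable summand is not classified here; every commutative associative algebra occurs as one.

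Our tool is the algebra generated by the alternating sums of three adjoint operators. These operators are familiar from the work of Razmyslov \cite{Raz} and Filippov \cite{Fil} on the standard identity of degree five, and the idea of treating them as scalars comes from there. The point here is that they can be computed equally well from the left multiplications, so that they control the ideals of $A$ and not only those of $\g(A)$.

The sections are arranged as follows. Section 2 studies these operators. Section 3 constructs the three families and proves the classification. Section 4 treats finite-dimensional algebras and commutative 2-cocycles.

The base field $\F$ has characteristic different from 2 and 3, and no finiteness is assumed before Section 4. An algebra is simple if its product is nonzero and it has no nonzero proper two-sided ideal. Propositions 2.2, 3.5 and 3.6 of \cite{LB} are proved there by formal manipulation of identities in which only 2 and 3 are inverted, so they hold in this generality. The symbol $\cyc$ denotes the sum over the cyclic permutations of $x,y,z$.

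\section{Anti-derivations and the Wronskian algebra}

We prove an operator identity for anti-derivations and use it to attach a commutative associative algebra to every anti-pre-Lie algebra.

\subsection{An identity for anti-derivations}

Let $(\rho,V)$ be a representation of a Lie algebra $\g$. A linear map $T:\g\to V$ is an \textbf{anti-derivation} if
\[
T[x,y]=\rho(y)Tx-\rho(x)Ty,\qquad\forall x,y\in\g.
\]
The space $\ADer(\g,V)$ of anti-derivations is the kernel of an equivariant map $\Hom(\g,V)\to\Hom(\Lambda^2\g,V)$. Hence it is a $\g$-module under $x\cdot T=\rho(x)T-T\ad_x$. Put
\[
\Omega_\rho(x,y,z)=\cyc\rho(z)\rho([x,y])=\cyc\rho([x,y])\rho(z).
\]
The two sums agree by the Jacobi identity, and $\Omega_\rho$ is alternating.

\begin{lem}\label{lem:key}
For all $T\in\ADer(\g,V)$ and $x,y,z\in\g$, we have
\[
\Omega_\rho(x,y,z)\,T=T\,\Omega_{\ad}(x,y,z)\in\ADer(\g,V).
\]
\end{lem}

\begin{proof}
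Applying $T$ to the Jacobi identity gives
\[
0=\cyc\big(\rho(z)\rho(y)Tx-\rho(z)\rho(x)Ty-\rho([x,y])Tz\big)=-2\cyc\rho([x,y])Tz.
\]
Hence $\rho([x,y])Tw+\rho([y,w])Tx-\rho([x,w])Ty=0$ for all $w\in\g$. Rewrite the last two terms by means of $\rho(a)Tb=T[b,a]+\rho(b)Ta$. We get
\begin{equation}\label{eq:op}
\rho([x,y])T+T\ad_{[x,y]}+\rho(x)T\ad_y-\rho(y)T\ad_x=0.
\end{equation}
Set $Z=\cyc\big(\rho([x,y])T\ad_z+\rho(z)T\ad_{[x,y]}\big)$. Multiplying Eq.~\eqref{eq:op} on the left by $\rho(z)$ and summing cyclically gives $\Omega_\rho T+Z=0$. Multiplying it on the right by $\ad_z$ and summing gives $T\Omega_{\ad}+Z=0$. This proves the equality. Finally,
\[
\cyc z\cdot([x,y]\cdot T)=\Omega_\rho T-Z+T\Omega_{\ad}=3\Omega_\rho T,
\]
and the left-hand side lies in $\ADer(\g,V)$.
\end{proof}

\subsection{The Wronskian algebra of an anti-pre-Lie algebra}

Let $A$ be an anti-pre-Lie algebra, $\g=\g(A)$ and $\rho=-\cL$. The space
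\[
\ADer(A)=\{T\in\End(A)\mid T[x,y]=x\circ Ty-y\circ Tx,\ \forall x,y\in A\}
\]
of anti-derivations contains $\id$, and hence contains $D_x:=-x\cdot\id=\cL_x+\ad_x$. Taking $T=\id$ in Lemma~\ref{lem:key} gives $\Omega_{-\cL}=\Omega_{\ad}$. We denote this common value by $\Omega$.

\begin{defi}
The \textbf{Wronskian algebra} $W$ of $A$ is the associative subalgebra of $\End(A)$ generated by the operators $\Omega(x,y,z)$. No identity element is adjoined.
\end{defi}

For vector fields on a line, $\Omega_{\ad}(x,y,z)$ is a constant multiple of the Wronskian of $x,y,z$, whence the name. Since $\ad_x$ is a derivation of $\g$, the formula $x(r)=[\ad_x,r]$ defines a derivation $r\mapsto x(r)$ of $W$.

\begin{pro}\label{pro:W}
The following statements hold.
\begin{enumerate}
\item $W$ is contained in $\ADer(A)$ and commutes with $\ADer(A)$. In particular, $W$ is commutative.
\item For all $x,y\in A$ and $r\in W$, we have
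\begin{gather}
x\circ(ry)=r(x\circ y)-x(r)y,\qquad (ry)\circ x=r(y\circ x)-2x(r)y,\label{eq:leib}\\
x(r)y=y(r)x.\label{eq:sym}
\end{gather}
\item If a subspace $J\subset W$ is stable under the derivations $r\mapsto x(r)$, then $JA$ and $\{a\in A\mid Ja=0\}$ are ideals of $A$.
\item The second derived algebra $\g''$ equals $WA$, and $\mathfrak h''\subset W\mathfrak h$ for every Lie subalgebra $\mathfrak h$ of $\g$. Moreover,
\begin{equation}\label{eq:four}
\Omega(x,y,z)w-\Omega(x,y,w)z+\Omega(z,w,x)y-\Omega(z,w,y)x=0.
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
(1). By Lemma~\ref{lem:key}, each generator of $W$ commutes with $\ADer(A)$ and multiplies it into itself. Since $\id\in\ADer(A)$, the claim follows.

(2). As $r$ commutes with $D_x$, we have $[\cL_x,r]=-x(r)$, and so $[\cR_x,r]=[\cL_x-\ad_x,r]=-2x(r)$. This is Eq.~\eqref{eq:leib}. As $r\in\ADer(A)$, we have
\[
r[x,y]=x\circ(ry)-y\circ(rx)=r[x,y]-x(r)y+y(r)x.
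\]

(3). This follows from Eq.~\eqref{eq:leib}.

(4). We have $\Omega(x,y,z)w=\cyc[[x,y],[z,w]]$, and therefore
\[
2[[x,y],[z,w]]=\Omega(x,y,z)w-\Omega(x,y,w)z.
\]
These two formulas give the assertions about derived algebras. Eq.~\eqref{eq:four} expresses that $[[x,y],[z,w]]+[[z,w],[x,y]]=0$.
\end{proof}

\begin{pro}\label{pro:I}
The subspace $I(A)=\{a\in A\mid x(r)a=0,\ \forall x\in A,\ r\in W\}$ is an ideal and a $W$-submodule of $A$, and $A/I(A)$ is an admissible Novikov algebra. If $I(A)=A$, then $W$ lies in the centroid of $A$.
\end{pro}

\begin{proof}
The first assertion follows from Proposition~\ref{pro:W}, and the last one from Eq.~\eqref{eq:leib}. Let $T,T'\in\ADer(A)$. They commute with $W$, so repeated use of Eq.~\eqref{eq:sym} gives
\[
x(r)TT'y=(T'y)(r)\,Tx=(Tx)(r)\,T'y=y(r)\,T'Tx=x(r)\,T'Ty.
\]
Hence $[T,T']A\subset I(A)$. Since $D_y=\cL_y+\ad_y$ and $\cR_y=\cL_y-\ad_y$, we have
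\[
[D_y,D_z]+[\cR_y,\cR_z]=2[\cL_y,\cL_z]+2[\ad_y,\ad_z]=-2\cR_{[y,z]}.
\]
Thus $2\cR_{[y,z]}+[\cR_y,\cR_z]$ vanishes on $A/I(A)$, which is Eq.~\eqref{eq:AN}.
\end{proof}

\begin{lem}\label{lem:rank}
Let $R\subset\End(A)$ be a commutative unital subalgebra of the centroid of $A$ that contains $W$. If some $\Omega(x,y,z)$ is a unit of $R$, then $\g(A)$ is perfect and is free of rank three over $R$.
\end{lem}

\begin{proof}
We have $\g''=WA=A$. By Eq.~\eqref{eq:four}, the elements $x,y,z$ generate the $R$-module $A$. They are linearly independent over $R$ because $\Omega$ is $R$-trilinear and alternating.
\end{proof}

\begin{rmk}
Proposition~\ref{pro:W} also gives a short proof of the standard identity found in \cite{BDLW}. Let $s$ be the alternating sum of the products of $\ad_{x_1},\dots,\ad_{x_4}$, and let $r_i=(-1)^{i-1}\Omega(x_1,\dots,\widehat{x_i},\dots,x_4)$. Then $s=\sum\ad_{x_i}r_i=-\sum r_i\ad_{x_i}$, and $\sum r_ix_i=0$ by Eq.~\eqref{eq:four}. By Eq.~\eqref{eq:sym}, $2r_i[x_i,y]=[r_ix_i,y]+[x_i,r_iy]$. Summing over $i$ gives $-2s=s$, so $s=0$.
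\end{rmk}

\section{Simple anti-pre-Lie algebras}

We give three constructions, characterize the simple algebras produced by each of them, and then show that there are no others.

\subsection{Constructions from invertible modules}

We extend the admissible pairs of \cite[Section 3.2]{LB} from commutative algebras to invertible modules, and show that this yields all simple admissible Novikov algebras.

Let $R$ be a commutative associative unital algebra and let $E$ be an invertible $R$-module, that is, a finitely generated projective module of rank one. Let $Q:E\to R$ be an $\F$-linear map such that, for every $r\in R$, the expression
\begin{equation}\label{eq:Q}
\partial_x(r):=Q(rx)-rQ(x)
\end{equation}
is $R$-linear in $x\in E$. Then each $\partial_x$ is a derivation of $R$. Any $R$-linear map $f:E\to R$ satisfies $f(x)y=f(y)x$, as one sees by localizing. Therefore
\begin{equation}\label{eq:dsym}
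\partial_x(r)y=\partial_y(r)x,\qquad\forall x,y\in E,\ r\in R.
\end{equation}

\begin{defi}
We call $(R,E,Q)$ a \textbf{differential triple}. An ideal of $R$ is \textbf{stable} if it is preserved by all $\partial_x$. The triple is \textbf{irreducible} if $Q\neq0$ and the only stable ideals are $0$ and $R$. We denote by $A(R,E,Q)$ the space $E$ with the product
\[
x\circ y=Q(y)x+2Q(x)y.
\]
\end{defi}

We need a theorem of Posner. A short proof is included, by a weight argument of the kind used for Levi's lemma in differential algebra.

\begin{lem}[\cite{Pos}]\label{lem:Posner}
Let $R$ be a commutative associative algebra with $R^2\ne0$. Suppose that $0$ and $R$ are the only ideals stable under a given set of derivations. Then $R$ has an identity element.
\end{lem}

\begin{proof}
Choose $a\in R$ with $a^2\neq0$. The stable ideal generated by $a^2$ is $R$. So $a=\sum_is_i\theta_i(a^2)$, where $s_i\in\F\oplus R$ and the $\theta_i$ are words of length at most $j$ in a finite set of the given derivations. Let $J$ be the ideal generated by the finitely many elements $\theta a$, where $\theta$ is a word of length at most $j$ in that set. Apply such a word to the equation for $a$. This writes $\theta a$ as a combination of products $(\theta'a)(\theta''a)$ in which the two lengths add up to at most $2j$. Hence $J=RJ$.

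By the determinant trick, $(1-e)J=0$ for some $e\in R$. The elements killed by a power of $1-e$ form a nonzero stable ideal, which must be $R$. In particular, $(1-e)^ke=0$ for some $k$. Then $u=(1-e)^k$ satisfies $u=u(1-e)$, so $uR=0$, and $1-u\in R$ is an identity element.
\end{proof}

\begin{pro}\label{pro:typeI}
The simple admissible Novikov algebras are exactly the algebras $A(R,E,Q)$ of the irreducible differential triples. The triple is determined by the algebra up to isomorphism.
\end{pro}

\begin{proof}
Recall that a Novikov algebra is an algebra $(A,\star)$ whose right multiplications commute and whose associator is symmetric in the first two arguments. By \cite[Propositions 3.5 and 3.6]{LB}, the formula $x\circ y=x\star y+2y\star x$ is a bijection from Novikov products to admissible Novikov products. Its inverse is $x\star y=\frac13(2y\circ x-x\circ y)$, so corresponding products have the same ideals. We work with $\star$.

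\emph{Step 1.} Let $(A,\star)$ be a simple Novikov algebra. Put $Q(y)x=\ell_xy=x\star y$, and let $R$ be the commutative algebra generated by the operators $Q(y)$, with no identity adjoined. The symmetry of the associator gives $[\ell_x,Q(y)]=Q(x\star y)-Q(y)Q(x)$. So $\partial_x(r)=[\ell_x,r]$ defines a derivation of $R$.

The same symmetry is Eq.~\eqref{eq:dsym} for $r=Q(z)$, and Eq.~\eqref{eq:dsym} follows for all $r\in R$ by the Leibniz rule. In particular, $\partial_x(r)$ is $R$-linear in $x$. Moreover,
\[
Q(ry)x=\ell_x(ry)=rQ(y)x+\partial_x(r)y=(rQ(y)+\partial_y(r))x,
\]
so Eq.~\eqref{eq:Q} holds.

If $J$ is a nonzero stable ideal of $R$, then $JA$ is a nonzero ideal of $A$, so $JA=A$. By Eq.~\eqref{eq:Q}, $Q(A)\subset J$, and hence $J=R$. Since $RA=A$, we have $R^2\ne0$. By Lemma~\ref{lem:Posner}, $R$ has an identity element, and it acts as $\id$ on $A=RA$.

If all $\partial_x$ vanish, then $R$ is a field and $Q$ is $R$-linear. Its kernel is a proper ideal of $A$, so $A\cong R$. Otherwise the elements $\partial_x(r)$ span a nonzero stable ideal, and we can write $1=\sum_i\partial_{x_i}(r_i)$. By Eq.~\eqref{eq:dsym}, $y=\sum_i\partial_y(r_i)x_i$ for all $y\in A$. Thus $A$ is a finitely generated projective $R$-module. In $\Lambda^2_RA$, the element $y\wedge z=\sum_ix_i\wedge\partial_y(r_i)z$ is symmetric in $y,z$, hence zero. As $A$ is faithful, it has rank one. In both cases $(R,A,Q)$ is an irreducible differential triple.

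\emph{Step 2.} Let $(R,E,Q)$ be an irreducible differential triple and put $x\star y=Q(y)x$. This product is nonzero, its right multiplications commute, and its associator is $-\partial_y(Q(z))x$. So it is a Novikov product by Eq.~\eqref{eq:dsym}.

Suppose that $I$ is an ideal with $0\neq I\ne E$. The ideal $\{r\in R\mid rE\subset I\}$ contains $Q(I)$ and is therefore stable by Eq.~\eqref{eq:Q}. It is proper, so it is zero, and $Q(I)=0$. Thus $\partial_x(r)y=\partial_y(r)x=Q(ry)x$ for all $y\in I$. This formula shows that the annihilator of $I$ in $R$ is stable, hence zero. It also shows that this annihilator contains every $\partial_x(Q(z))$, because $Q(z)I\subset I$. So $\partial_x(Q(z))=0$ for all $x,z\in E$.

Now apply $\partial_x$ to the identity $Q(rsz)-rQ(sz)-sQ(rz)+rsQ(z)=0$. We get
\[
0=\partial_x(r)\partial_z(s)+\partial_x(s)\partial_z(r)=2\partial_x(r)\partial_z(s).
\]
The stable ideal spanned by the $\partial_x(r)$ thus has square zero, so it is zero. Then $R$ is a field and $Q$ is an $R$-linear isomorphism, contradicting $Q(I)=0$. Hence $(E,\star)$ is simple.

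\emph{Step 3.} Let $R_0\subset R$ be the subalgebra generated by $Q(E)$, that is, by the right multiplications of $\star$. By Step 1, $E$ is an invertible $R_0$-module, so $R\subset\End_{R_0}(E)=R_0$. Therefore $R$, its action on $E$, and $Q$ are all recovered from the product.
\end{proof}

\begin{rmk}\label{rmk:Zel}
In characteristic zero, a derivation of a finite-dimensional commutative algebra has its image in the nilradical. So the finite-dimensional algebras in Proposition~\ref{pro:typeI} are then fields, which is Zelmanov's theorem \cite{Zel}. For finite-dimensional simple Novikov algebras in positive characteristic, see \cite{Xu,LPX}. The algebra of right multiplications is also used in \cite{LPX}.
\end{rmk}

\begin{ex}
For $E=R$, Eq.~\eqref{eq:Q} says that $(\partial_1,Q)$ is an admissible pair in the sense of \cite{LB}. Non-free modules do occur. Let $R$ be the coordinate ring of a smooth irreducible complex affine curve with nontrivial tangent bundle, and let $E=\operatorname{Der}(R)$. Choose $x_i\in E$ and $f_i\in\Hom_R(E,R)$ with $\sum_if_i(x_i)=1$, and put $Q(y)=\sum_ix_i(f_i(y))$. Then $\partial_y=y$, and $(R,E,Q)$ is irreducible.
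\end{ex}

\subsection{Constructions from forms of $\sltwo$}

We determine the compatible products on perfect Lie algebras of rank three. We allow a local ring of scalars, as this is needed in Section 4.

Let $R$ be a commutative local $\F$-algebra with maximal ideal $\m$ and residue field $K$. A \textbf{form of $\sltwo$ over $R$} is a perfect Lie $R$-algebra $\g$ that is free of rank three. Then $\g/\m\g$ is a three-dimensional simple Lie $K$-algebra, which becomes $\sltwo$ over the algebraic closure of $K$. So the Killing form $\kappa(x,y)=\tr_R(\ad_x\ad_y)$ identifies $\g$ with its $R$-dual, and $\kappa([x,y],z)$ induces an isomorphism $\Lambda^3_R\g\to R$.

For $M\in\End_R(\g)$, let $M^*$ be its adjoint with respect to $\kappa$. Since $M$ acts on $\Lambda^3_R\g$ by its trace, we have
\begin{equation}\label{eq:tr}
[Mx,y]+[x,My]=(\tr M-M^*)[x,y].
\end{equation}
This has two consequences.
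\begin{itemize}
\item The identity $M[x,y]=-[Mx,y]-[x,My]$ holds if and only if $M^*-M=\tr M$. Taking traces, this means that $M=M^*$ and $\tr M=0$.
\item The centroid of the Lie $\F$-algebra $\g$ is $R$. Indeed, an element $\gamma$ of the centroid is $R$-linear because $\g$ is perfect. By Eq.~\eqref{eq:tr}, $2\gamma+\gamma^*=\tr\gamma$, and taking adjoints gives $\gamma=\gamma^*=\frac13\tr\gamma$.
\end{itemize}

\begin{defi}
Let $\cM(\g)$ be the set of invertible $M\in\End_R(\g)$ with $M=M^*$ and $\tr M=0$. For $M\in\cM(\g)$, we denote by $A(\g,M)$ the space $\g$ with the product
\[
x\circ y=-M^{-1}[x,My].
\]
\end{defi}

The set $\cM(\g)$ is not empty, since it contains $\operatorname{diag}(1,1,-2)$ in any orthogonal basis.

\begin{pro}\label{pro:typeII}
Let $\g$ be a form of $\sltwo$ over $R$.
\begin{enumerate}
\item $A(\g,M)$ is an anti-pre-Lie algebra with sub-adjacent Lie algebra $\g$. It is not an admissible Novikov algebra. It is simple if $R$ is a field.
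\item $A(\g,M)\cong A(\g',M')$ if and only if there is an isomorphism $\sigma:\g\to\g'$ of Lie $\F$-algebras such that $\sigma M\sigma^{-1}$ is a multiple of $M'$ by a unit of the centroid of $\g'$.
\item Suppose that $R$ is a field, or that $\operatorname{char}\F=0$ and $\dim_\F R<\infty$. Then every $R$-bilinear anti-pre-Lie product compatible with $\g$ is that of some $A(\g,M)$.
\end{enumerate}
\end{pro}

\begin{proof}
(1). The commutator is $-M^{-1}([x,My]+[Mx,y])=[x,y]$, and $-\cL_x=M^{-1}\ad_xM$ is a representation. So $A(\g,M)$ is an anti-pre-Lie algebra. If $R$ is a field, then $\g$ is simple over $\F$, and hence so is $A(\g,M)$.

To see that Eq.~\eqref{eq:AN} fails, reduce modulo $\m$ and extend scalars. We may then assume that $\g=K^3$ with the vector product, and that $M$ is a symmetric matrix. Put $N=M^{-1}$, so that $\cR_yx=N(My\times x)$. We have $\cyc x\times N(y\times z)=0$, since this alternating expression vanishes on the standard basis. Together with $My\times Mz=(\det M)N(y\times z)$, this gives
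\[
\big(2\cR_{[y,z]}+[\cR_y,\cR_z]\big)x=N\Big(\big(2M+(\det M)N^2\big)(y\times z)\times x\Big).
\]
So Eq.~\eqref{eq:AN} would imply $2M^3=-\det M$. But $\tr M=0$ implies $\tr M^3=3\det M$, and taking traces gives $9\det M=0$, a contradiction.

(2). An isomorphism of anti-pre-Lie algebras is an isomorphism of Lie algebras, and it identifies their centroids. On a fixed $\g$, two operators $M,M'$ give the same product if and only if $M'M^{-1}$ commutes with all $\ad_x$, that is, lies in $R$.

(3). Let $V$ be the representation $(-\cL,\g)$. It suffices to find an $R$-linear isomorphism of representations $M:V\to\g$. Indeed, we then have $x\circ y=-M^{-1}[x,My]$, and compatibility gives $M[x,y]=-[Mx,y]-[x,My]$, so that $M\in\cM(\g)$.

Suppose that $R=K$ is a field. Extend scalars to its algebraic closure and take a standard basis $e,f,h$ of $\sltwo$. Then $\Omega_{-\cL}(e,f,h)=\Omega_{\ad}(e,f,h)=8\id$, so $V$ has no one-dimensional composition factor. As $\dim V=3$, it is irreducible. Since $\lambda,\lambda+2,\lambda+4,\lambda+6$ are distinct for every scalar $\lambda$, the usual highest weight argument shows that $V$ is the adjoint representation. The space of intertwiners commutes with field extension, so there is a nonzero intertwiner $V\to\g$ over $K$. It is an isomorphism.

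In the second case, $\m\g$ is a nilpotent ideal with simple quotient. By Levi's theorem, $\g=\mathfrak s\oplus\m\g$ for a semisimple $\F$-subalgebra $\mathfrak s$, and $R\mathfrak s=\g$ by Nakayama's lemma. By Weyl's theorem, the surjection of $\mathfrak s$-modules
\[
\Hom_R(V,\g)\to\Hom_K(V/\m V,\g/\m\g)
\]
splits. So the isomorphism given by the first case lifts to an $\mathfrak s$-invariant $R$-linear map $M$. It is invertible by Nakayama's lemma, and it is invariant under $R\mathfrak s=\g$.
\end{proof}

\begin{rmk}
For $R=\F=\mathbb C$, the classification in Proposition~\ref{pro:typeII} is due to Lu and Hong \cite{LH}. The algebra in \cite[Example 2.21]{LB} corresponds to the operator $M$ with eigenvalue $-2$ on $h$ and eigenvalue $1$ on $e$ and $f$.
\end{rmk}

\subsection{Constructions from commuting operators}

We describe the simple anti-pre-Lie algebras with $\g(A)''=0$. The main step, which is not obvious in infinite dimension, is to find a nonzero element killed by left multiplication by all commutators.

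\begin{defi}
A \textbf{commuting triple} $(U,H,\beta)$ consists of a vector space $U$, a subspace $H\subset\End(U)$ of pairwise commuting operators, and a symmetric bilinear map $\beta:U\times U\to H$ with $\beta(hu,v)=\beta(u,hv)$ for all $h\in H$ and $u,v\in U$. It is \textbf{irreducible} if the values of $\beta$ span $H\neq0$, and $0$ and $U$ are the only subspaces $U'\subset U$ with
\begin{equation}\label{eq:irr}
HU'\subset U',\qquad\beta(U',U)U\subset U'.
\end{equation}
We denote by $A(U,H,\beta)$ the space $H\oplus U$ with the product
\[
(h+u)\circ(k+v)=\beta(u,v)+hv,\qquad\forall h,k\in H,\ u,v\in U.
\]
\end{defi}

\begin{pro}\label{pro:typeIII}
$A(U,H,\beta)$ is an anti-pre-Lie algebra whose sub-adjacent Lie algebra is metabelian. It is simple if and only if the triple is irreducible. In that case it is not an admissible Novikov algebra, and it determines the triple up to isomorphism.
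\end{pro}

\begin{proof}
The commutator is that of the semidirect product $H\ltimes U$ of two abelian Lie algebras. Both sides of Eq.~\eqref{eq:A1} vanish when $z\in H$, when $x,y\in U$, and when $x,y\in H$. For $x=h\in H$, $y=u\in U$ and $z=v\in U$, it reads $-\beta(u,hv)=-\beta(hu,v)$. So we have an anti-pre-Lie algebra $A$.

The subspace $\beta(U,U)+U$ is an ideal, and so is $\beta(U',U)+U'$ for every $U'$ satisfying Eq.~\eqref{eq:irr}. Hence simplicity implies irreducibility.

Conversely, suppose that the triple is irreducible. The radical of $\beta$ satisfies Eq.~\eqref{eq:irr}, so it is zero. Let $I$ be an ideal containing $h+u\neq0$. If $u\ne0$, then $v\circ(h+u)=\beta(v,u)\neq0$ for some $v\in U$. So $I\cap H\neq0$ in any case, and then $I\cap U\supset(I\cap H)U\neq0$. Since $I\cap U$ satisfies Eq.~\eqref{eq:irr}, we get $U\subset I$, and $I=A$.

In this case $HU=U$, again by irreducibility. Thus $U=[A,A]$ and $H=\{a\in A\mid A\circ a=0\}$, which recovers the triple. Finally, Eq.~\eqref{eq:AN} for $(x,y,z)=(u,h,v)$ would give $\beta(u,hv)=0$ for all $u,h,v$, which is false.
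\end{proof}

For the rest of this subsection, $A$ is an anti-pre-Lie algebra such that $\n=[A,A]$ is an abelian Lie algebra. We write $xy$ for $x\circ y$ and put
\[
N=\{a\in A\mid \n a=0\}.
\]
For $u,v\in\n$ we have $uv=vu$ and $\cL_u\cL_v=\cL_v\cL_u$.

\begin{lem}
For all $x,y\in A$ and $u,v\in\n$, we have
\begin{align}
u[x,y]&=[x,u]y-[y,u]x,& u[x,v]&=[x,u]v,\label{eq:M1}\\
x(uy)&=y(ux),& x(uv)&=\cL_u\cL_vx,\label{eq:M2}\\
[ux,vy]&=\cL_u\cL_v[x,y].\label{eq:M3}
\end{align}
\end{lem}

\begin{proof}
The first identity in Eq.~\eqref{eq:M1} is Eq.~\eqref{eq:A2} with $z=u$. By Eq.~\eqref{eq:A1}, $x(uy)=u(xy)-[x,u]y$. Hence
\[
x(uy)-y(ux)=u[x,y]-[x,u]y+[y,u]x=0.
\]
The second identity in each of the first two lines is the case $y=v$ of the first. By Eq.~\eqref{eq:M2}, $(ux)(vy)=y(v(ux))=y(x(uv))$. Therefore
\[
[ux,vy]=y(x(uv))-x(y(uv))=[x,y](uv)=\cL_u\cL_v[x,y].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:N}
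If $A\neq0$, then $N\neq0$.
\end{lem}

\begin{proof}
Suppose that $N=0$. We may then cancel: if $sp=sq$ for all $s\in\n$, then $p=q$. For $u,v,w\in\n$, put
\[
t=t(u,v,w)=u(vw),\qquad c=\cL_u\cL_v\cL_w.
\]
By Eq.~\eqref{eq:M3}, $t\in\n$. Note that $t$ is symmetric in $u,v,w$, and that $st$ is symmetric in $s,u,v,w\in\n$.

Let $x\in A$, and write $s'=[x,s]$ for $s\in\n$. By Eq.~\eqref{eq:M1}, a prime can be moved from one factor to another in these symmetric products. So $st'=s't=s\,t(u',v,w)$, and cancelling $s$ gives $t'=t(u',v,w)$. By Eqs.~\eqref{eq:A1} and \eqref{eq:M2}, we obtain
\begin{equation}\label{eq:xt}
xt=u(x(vw))-u'(vw)=cx-[x,t].
\end{equation}
This holds for every $x\in A$, and it says that $2\ad_t=\cL_t-c$. In particular, $\ad_t$ commutes with $\cL_s$ for all $s\in\n$.

Put $c'=\cL_{u'}\cL_v\cL_w$. By Eqs.~\eqref{eq:M1} and \eqref{eq:M2}, $\cL_{u'}\cL_v=\cL_u\cL_{v'}$. Hence $[\cL_x,c]=-3c'$ by Eq.~\eqref{eq:A1}. Applying Eq.~\eqref{eq:xt} to $t$ and to $t'=t(u',v,w)$, we get, modulo $\n$,
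\[
x(xt)=x(cx)-xt'\equiv c(xx)-4c'x\equiv(xx)t-4c'x.
\]
On the other hand, Eq.~\eqref{eq:A1} gives, modulo $\n$,
\[
x(xt)=x(tx)+xt'=t(xx)-t'x+xt'\equiv(xx)t.
\]
Therefore $c'x\in\n$.

Now let $t_1=t(u_1,v_1,w_1)$ with $u_1,v_1,w_1\in\n$. Since $\n$ is abelian and $\ad_{t_1}$ commutes with $c'$, we have
\[
0=[t_1,c'x]=-c't_1'=-\cL_v\cL_w\cL_{v_1}\cL_{w_1}(u'u_1').
\]
Cancelling four times gives $u'u_1'=0$. Thus $u''u_1=0$ by Eq.~\eqref{eq:M1}, and so $u''=0$.

We have shown that $[x,[x,u]]=0$ for all $x\in A$ and $u\in\n$. The operators $\ad_x$ commute on $\n$, so linearization gives $[A,[A,\n]]=0$. By Eq.~\eqref{eq:M1}, $[A,\n]\subset N=0$. By Eq.~\eqref{eq:M1} again, $\n\subset N=0$. But then $N=A$, a contradiction.
\end{proof}

\begin{pro}\label{pro:meta}
Let $A$ be a simple non-commutative anti-pre-Lie algebra with $\g(A)''=0$. Then $A\cong A(U,H,\beta)$ for an irreducible commuting triple.
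\end{pro}

\begin{proof}
By Eq.~\eqref{eq:A1}, $\n A$ and $N$ are left ideals. So $\n+\n A$ is a left ideal containing all commutators, hence a two-sided ideal. Thus $A=\n+\n A$.

By Eq.~\eqref{eq:M2}, $a(ux)=x(ua)=0$ for all $a\in N$, $u\in\n$ and $x\in A$. If $b\in N\cap\n$, then also $bu=ub=0$, so $bA=0$, and $xb=[x,b]\in N\cap\n$. Therefore $N\cap\n$ is an ideal with zero product, and $N\cap\n=0$. For $a\in N$ and $y\in\n A$, we now have $ya=[y,a]\in N\cap\n=0$. Hence $AN=0$.

Put $H=N$, which is nonzero by Lemma~\ref{lem:N}, and put $U=[H,A]=HA\subset\n$. Fix $h\in H$ and let $S(x,y)=[h,x]y$. By Eq.~\eqref{eq:A2}, $S$ is symmetric. By Eq.~\eqref{eq:A1},
\[
[h,wx]=h(wx)=w[h,x]-S(w,x)=[w,[h,x]],\qquad\forall w,x\in A.
\]
In particular, $[A,U]\subset U$. Using Eq.~\eqref{eq:A1} once more, we get
\[
wS(x,y)=[h,x](wy)-[w,[h,x]]y=S(x,wy)-S(wx,y).
\]
The left-hand side is symmetric in $x,y$ and the right-hand side is skew-symmetric, so both vanish. Thus $UA\subset H$.

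It follows that $H+U$ is a nonzero ideal. Since $H\cap U\subset N\cap\n=0$, we have $A=H\oplus U$. An element of $H$ that kills $U$ annihilates $A$ on both sides, so it is zero. We may therefore regard $H$ as a subspace of $\End(U)$, and its elements commute by Eq.~\eqref{eq:A1}. The map $\beta(u,v)=uv$ is symmetric, and $\beta(hu,v)=\beta(u,hv)$ by Eq.~\eqref{eq:M1}. Hence $A=A(U,H,\beta)$, and the triple is irreducible by Proposition~\ref{pro:typeIII}.
\end{proof}

\begin{ex}
Let $\cB$ be a nondegenerate symmetric form on $U\neq0$, let $H=\F\id$, and let $\beta(u,v)=\cB(u,v)\id$. This triple is irreducible, so there are simple anti-pre-Lie algebras in every dimension. Over $\mathbb C$ these are the algebras $(B4)_n$ of \cite{LB}, with $n=\dim U+1$. For $n=2$ we get the algebra $(A1)$ of \cite[Proposition 2.10]{LB}, which is therefore an exception to Corollary 2.11(5) of the arXiv version of that paper.
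\end{ex}

\begin{ex}\label{ex:wild}
Let $\F$ be infinite and let $C\neq0$ be any finite-dimensional commutative associative unital algebra. Choose a basis of $C$ consisting of units, and an operator $\Phi$ that is diagonal in this basis with distinct nonzero eigenvalues. Let $U=C$, let $H=C$ act by multiplication, and put $\beta(u,v)=\Phi(uv)$. A nonzero subspace satisfying Eq.~\eqref{eq:irr} is a $\Phi$-invariant ideal, so it contains a unit. Thus the triple is irreducible, and $C$ can be recovered from the resulting simple algebra. This is why the classification is stated in terms of triples and not as a list of multiplication tables.
\end{ex}

\subsection{The classification}

We now combine the three constructions.

\begin{thm}\label{thm:simple}
Let $\F$ be a field of characteristic different from $2$ and $3$. An $\F$-algebra $A$ of arbitrary dimension is a simple anti-pre-Lie algebra if and only if it is isomorphic to one of the following:
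\begin{enumerate}
\item[(I)] $A(R,E,Q)$, where $(R,E,Q)$ is an irreducible differential triple;
\item[(II)] $A(\g,M)$, where $\g$ is a three-dimensional simple Lie algebra over an extension field of $\F$ and $M\in\cM(\g)$;
\item[(III)] $A(U,H,\beta)$, where $(U,H,\beta)$ is an irreducible commuting triple.
\end{enumerate}
The three families are disjoint. In {\rm(I)} and {\rm(III)} the triple is unique up to isomorphism. In {\rm(II)} the pair $(\g,M)$ is unique up to isomorphism and multiplication of $M$ by a nonzero scalar of the extension field.
\end{thm}

\begin{proof}
By Propositions~\ref{pro:typeI}, \ref{pro:typeII} and \ref{pro:typeIII}, these algebras are simple anti-pre-Lie algebras and the uniqueness statements hold. Only those in (I) are admissible Novikov algebras. The Lie algebra is perfect in (II) and metabelian in (III). So the families are disjoint.

Let $A$ be a simple anti-pre-Lie algebra. If it is an admissible Novikov algebra, it belongs to (I) by Proposition~\ref{pro:typeI}. Suppose that it is not. By Proposition~\ref{pro:I}, $I(A)\neq0$, so $I(A)=A$ and $W$ lies in the centroid $K$ of $A$. As $A$ is simple, $K$ is a field.

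If $W\ne0$, then some $\Omega(x,y,z)$ is a unit of $K$. By Lemma~\ref{lem:rank} and Proposition~\ref{pro:typeII}(3), $A$ belongs to (II).

If $W=0$, then $\g(A)''=0$ by Proposition~\ref{pro:W}(4). Moreover, $A$ is not commutative, since in a commutative anti-pre-Lie algebra Eq.~\eqref{eq:A1} implies Eq.~\eqref{eq:AN}. By Proposition~\ref{pro:meta}, $A$ belongs to (III).
\end{proof}

Table 1 compares the three families.

\begin{table}[h]
\small
\textbf{Table 1. The simple anti-pre-Lie algebras}\par\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Family & (I) & (II) & (III)\\
\hline
Data & $(R,E,Q)$ & $(\g,M)$ & $(U,H,\beta)$\\
\hline
Product & $Q(y)x+2Q(x)y$ & $-M^{-1}[x,My]$ & $\beta(u,v)+hv$\\
\hline
Lie bracket & $Q(x)y-Q(y)x$ & that of $\g$ & that of $H\ltimes U$\\
\hline
Admissible Novikov & Yes & No & No\\
\hline
Finite dimensions over $\mathbb C$ & $1$ & $3$ & every $n\geq2$\\
\hline
\end{tabular}
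\end{table}

\section{Finite-dimensional anti-pre-Lie algebras and commutative 2-cocycles}

We decompose an arbitrary finite-dimensional anti-pre-Lie algebra and apply the result to commutative 2-cocycles. In this section $\F$ has characteristic zero and all algebras are finite-dimensional.

\subsection{A decomposition theorem}

The decomposition is given by the idempotents of the Wronskian algebra.

\begin{thm}\label{thm:split}
Every anti-pre-Lie algebra is a direct sum of ideals
\[
A=A_0\oplus A(\g_1,M_1)\oplus\dots\oplus A(\g_m,M_m),\qquad m\ge0,
\]
where $\g(A_0)$ is solvable, $\g_i$ is a form of $\sltwo$ over a commutative local algebra $R_i$, and $M_i\in\cM(\g_i)$. Up to order, the summands as subspaces of $A$ are determined by the Lie algebra $\g(A)$.
\end{thm}

\begin{proof}
Write $W=W_0\times R_1\times\dots\times R_m$, where $W_0$ is nilpotent and $R_i$ is local with identity element $\varepsilon_i$. A derivation of a commutative algebra kills idempotents, so the $\varepsilon_i$ lie in the centroid of $A$ by Eq.~\eqref{eq:leib}. Hence $A$ is the direct sum of the ideals $A_i=\varepsilon_iA$ and $A_0=(\id-\sum_i\varepsilon_i)A$. Their Wronskian algebras are $R_i$ and $W_0$ respectively. By Proposition~\ref{pro:W}(4), the $2k$-th derived algebra of $\g(A_0)$ lies in $W_0^kA_0$. So $\g(A_0)$ is solvable.

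It remains to treat the case in which $W=R$ is local and contains $\id$. Let $\m$ be its maximal ideal and $K=R/\m$. The operators $\Omega(x,y,z)$ generate $R$, so one of them is a unit. In characteristic zero every derivation of $R$ has its image in $\m$. By Proposition~\ref{pro:W}, $\m A$ is an ideal and $\bar A=A/\m A\neq0$ is an anti-pre-Lie algebra over $K$. By Lemma~\ref{lem:rank} and Proposition~\ref{pro:typeII}, $\bar A$ is simple and is not an admissible Novikov algebra.

By Proposition~\ref{pro:I}, the ideal $I(A)$ is therefore not contained in $\m A$, and so $I(A)+\m A=A$. Since $I(A)$ is an $R$-submodule, Nakayama's lemma gives $I(A)=A$. Thus the product of $A$ is $R$-bilinear. By Lemma~\ref{lem:rank} and Proposition~\ref{pro:typeII}(3), $A=A(\g,M)$ for a form $\g$ of $\sltwo$ over $R$.

Finally, $\g_1\oplus\dots\oplus\g_m$ is the last term of the derived series of $\g(A)$, and $A_0$ is its centralizer. The centroid of $\g_1\oplus\dots\oplus\g_m$ is $R_1\times\dots\times R_m$, whose primitive idempotents single out the $\g_i$.
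\end{proof}

\begin{rmk}
If $\F$ is algebraically closed, then a Levi subalgebra of $\g_i$ is $\sltwo(\F)$, and it generates $\g_i$ over $R_i$. So $\g_i\cong\sltwo(\F)\otimes R_i$, in agreement with \cite{BDLW,ZS}. The products on this summand are then given by the invertible traceless symmetric $3\times3$ matrices over $R_i$.
\end{rmk}

\subsection{Nondegenerate commutative 2-cocycles}

We determine the cocycles up to a solvable summand, and then discuss the converse of the theorem of Liu and Bai. A linear function $\varphi$ on a commutative algebra $R$ is a \textbf{Frobenius functional} if the form $\varphi(rs)$ is nondegenerate, and $R$ is a Frobenius algebra if it has one. We use that a symmetric form satisfying Eq.~\eqref{eq:inv} is a commutative 2-cocycle \cite[Corollary 2.23]{LB}.

\begin{thm}\label{thm:cocycle}
A bilinear form $\cB$ on a Lie algebra $\g$ is a nondegenerate commutative 2-cocycle if and only if $\g$ is an orthogonal direct sum of ideals $\g_0\oplus\g_1\oplus\dots\oplus\g_m$ with the following properties.
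\begin{enumerate}
\item $\g_0$ is solvable, and $\cB$ restricts to a nondegenerate commutative 2-cocycle on it.
\item For $i\geq1$, $\g_i$ is a form of $\sltwo$ over a commutative local algebra $R_i$, and
\begin{equation}\label{eq:B}
\cB(x,y)=\varphi_i\big(\kappa(M_ix,y)\big),\qquad\forall x,y\in\g_i,
\end{equation}
for some $M_i\in\cM(\g_i)$ and some Frobenius functional $\varphi_i$ on $R_i$.
\end{enumerate}
In this case, the product induced by $\cB$ on $\g_i$ is that of $A(\g_i,M_i)$.
\end{thm}

\begin{proof}
A form given by Eq.~\eqref{eq:B} is symmetric and nondegenerate. On $A(\g_i,M_i)$ it satisfies
\[
\cB(x\circ y,z)=-\varphi_i\big(\kappa([x,M_iy],z)\big)=\varphi_i\big(\kappa(M_iy,[x,z])\big)=\cB(y,[x,z]).
\]
So it is a commutative 2-cocycle inducing this product. This proves sufficiency and the last assertion.

Conversely, give $\g$ the product induced by $\cB$ and apply Theorem~\ref{thm:split}. For $x,z\in\g_i$ and $y\in\g_j$ with $i\neq j$, we have $\cB(y,[x,z])=\cB(x\circ y,z)=0$. Since $\g_i$ is perfect for $i\ge1$, the decomposition is orthogonal.

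Fix $i\geq1$, write $R=R_i$ and $M=M_i$, and put $\cB'(y,z)=\cB(M^{-1}y,z)$ on $\g_i$. Then
\[
\omega(x,y,z):=\cB'([x,y],z)=-\cB(x\circ M^{-1}y,z)=-\cB'(y,[x,z]).
\]
So $\omega$ is skew-symmetric in $x,y$ and in $x,z$, and hence alternating. It satisfies $\omega(rx,y,z)=\omega(x,ry,z)$ for $r\in R$, so it factors through $\Lambda^3_R\g_i\cong R$. In other words, $\omega(x,y,z)=\varphi_i(\kappa([x,y],z))$ for a linear function $\varphi_i$ on $R$. As $\g_i$ is perfect, Eq.~\eqref{eq:B} follows. If $\varphi_i(rR)=0$, then $r\g_i$ lies in the radical of $\cB$, so $r=0$. Thus $\varphi_i$ is a Frobenius functional.
\end{proof}

\begin{cor}\label{cor:perfect}
Let $\g$ be a perfect Lie algebra.
\begin{enumerate}
\item $\g$ has a compatible anti-pre-Lie product if and only if it is a direct sum of forms of $\sltwo$ over commutative local algebras $R_i$.
\item $\g$ has a nondegenerate commutative 2-cocycle if and only if, in addition, all $R_i$ are Frobenius algebras. In that case, every compatible anti-pre-Lie product on $\g$ is induced by such a cocycle.
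\end{enumerate}
\end{cor}

\begin{proof}
This follows from Theorems~\ref{thm:split} and \ref{thm:cocycle}, since $\cM(\g_i)$ is not empty and $R_i$ is the centroid of $\g_i$.
\end{proof}

\begin{ex}
The algebra $R=\F[s,t]/(s,t)^2$ is not a Frobenius algebra. Hence the nine-dimensional perfect Lie algebra $\sltwo(\F)\otimes R$ has compatible anti-pre-Lie products but has no nondegenerate commutative 2-cocycle.
\end{ex}

\begin{cor}
The simple anti-pre-Lie algebras induced by nondegenerate commutative 2-cocycles are exactly the following: all algebras in family {\rm(II)}, and those algebras in family {\rm(III)} for which there are nondegenerate symmetric forms $\cB_H$ on $H$ and $\cB_U$ on $U$ with
\[
\cB_H(\beta(u,v),h)=-\cB_U(hu,v),\qquad\forall h\in H,\ u,v\in U.
\]
\end{cor}

\begin{proof}
By Remark~\ref{rmk:Zel}, the algebras in (I) are fields, whereas a cocycle on an abelian Lie algebra induces the zero product. Family (II) is covered by Corollary~\ref{cor:perfect}, since a field is a Frobenius algebra. In family (III), Eq.~\eqref{eq:inv} for $y\in H$ says that $H$ is orthogonal to $[A,A]=U$. For $(x,y,z)=(u,v,h)$ it is the displayed condition. For $(x,y,z)=(h,v,u)$ it says that $h$ is self-adjoint, which follows from that condition and the symmetry of $\beta$. In the remaining cases both sides vanish.
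\end{proof}

\end{document}
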